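\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Proof{\smallskip\noindent{\sc Proof: }}
\def\Proofof#1{\smallskip\noindent{\sc Proof} of #1: }
\def\QED{\ Q.E.D.\medskip}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\Zl{\mathbb Z_\ell}
\def\Fl{\mathbb F_\ell}
\def\QZ{\mathbb Q_\ell/\mathbb Z_\ell}
\def\W{\mathcal W}
\def\K{\mathcal K}
\def\Tl{T_\ell}
\def\Ht{\widehat H}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Gal{\operatorname{Gal}}
\def\Div{\operatorname{Div}}
\def\dv{\operatorname{div}}
\def\Fit{\operatorname{Fit}}

\begin{document}

\title[Tate's class for arbitrary Galois extensions]{Iwasawa modules and Tate's
canonical class for arbitrary Galois extensions of number fields}
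\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Iwasawa theory; Tate sequences; Galois module structure; class field theory.}
\subjclass[2020]{11R23, 11R33, 11R34, 11R37}

\begin{abstract}
Greither and Popescu realized the minus part of the $\ell$-adic Tate class of a Galois
CM extension by the map $1-\gamma$ on the Tate module of an abstract $1$-motive, for odd
$\ell$ and assuming $\mu=0$. We realize the whole $\ell$-adic class by $1-\gamma$ on a
finitely generated projective module, for arbitrary Galois extensions of number fields and
with no hypothesis on $\mu$. The reductions of this module consist of Kummer classes in the
cyclotomic tower, and its map to divisors is given by norm residue symbols. The one
exception is $\ell=2$ with a ramified real place. There we prove that the statement is false
and give a substitute, valid over $\Z$. We also show that the unmodified module, with these
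maps, gives a Tate sequence only if $\mu^-=0$, and that the original construction and its
main conjecture hold unconditionally in suitable tame towers.
\end{abstract}

\maketitle

\section{Setup and preparation}\label{setup}

Throughout, $K/k$ is a finite Galois extension of number fields, $G$ is its group, $\ell$ is
a prime number and $R:=\Zl[G]$. We are given disjoint, finite, $G$-stable sets $S$ and $T$
of places of $K$. The set $S$ contains the archimedean places $S_\infty$ and the places
ramified over $k$, and $S_f:=S\setminus S_\infty$ is not empty. The set $T$ contains primes of
two different residue characteristics. We always take $S$ to be {\it large}: its primes
generate the ray class group of $K$ modulo $T$. A prime is called {\it split} if it lies over
a prime of $k$ which splits completely in $K$.

Write $U_S$ for the $S$-units, $U_{S,T}$ for those congruent to $1$ at the primes of $T$,
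and $X_S$ for the elements of degree zero in $\Z[S]$. Tate \cite{Ta1} defined a canonical class
$$\tau\in\Ext^2_{\Z[G]}(X_S,U_S)=H^2(G,\Hom(X_S,U_S))$$
and proved that cup product with it gives isomorphisms
\begin{equation}\label{tateiso}
\Ht^i(H,X_S)\cong\Ht^{i+2}(H,U_S)\qquad(i\in\Z,\ H\subseteq G).
\end{equation}
As $U_S/U_{S,T}$ is cohomologically trivial (c.t.), we may replace $U_S$ by $U_{S,T}$.
Projective summands in either variable do not affect the $\Ext$ group. To fix signs, the
class of an exact sequence $0\to U\to A\stackrel{f}{\to}B\to X\to0$, with $X$ a lattice, is
that of the cocycle $da$, where $b:X\to B$ is a linear section and $f(a_g)=gb-b$. A {\it Tate
sequence} is one with class $\tau$ and with $A$, $B$ finitely generated and c.t. We use the
same terms after tensoring with $\Zl$.

Let $k_\infty/k$ be the cyclotomic $\Zl$-extension, cut out by
$\chi:G_k\twoheadrightarrow\Zl$, and let $\gamma$ be the generator of
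$\Gamma:=\Gal(k_\infty/k)$ with $\chi(\gamma)=1$. Put $\K:=K\otimes_kk_\infty$, with layers
$K_i$ of degree $\ell^i$ over $K$. Let $\K_T^\times$ be the group of elements congruent to $1$
at all primes above $T$, and let $\mu$ be the classical Iwasawa invariant of $Kk_\infty/K$.
When $S$ contains the set $S_\ell$ of $\ell$-adic primes, we define
$$\W_S:=\{\xi\in\K_T^\times\otimes\QZ\ :\ \xi\text{ has trivial divisor away from }S\}.$$
The letter $N$ always denotes a power of $\ell$. We view the $N$-torsion $\W_S[N]$ inside
$\K_T^\times/\K_T^{\times N}$. Under the hypotheses of the next theorem, the minus part of the
Tate module $\Tl(\W_S)$ is the $\ell$-adic realization $\Tl(\mathcal M)$ of the abstract
$1$-motive of Greither and Popescu \cite[\S3]{GP1}. Their result on Tate's class is the
following.

\begin{theorem}[{\cite[Theorem 5.9]{GP2}}]\label{GP}
Suppose that $K$ is CM, $k$ is totally real, $\ell$ is odd, $S\supseteq S_\ell$ and $\mu=0$.
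Then $\Tl(\mathcal M)$ is finitely generated and projective over $R$, and the complex
$[\Tl(\mathcal M)\stackrel{1-\gamma}{\longrightarrow}\Tl(\mathcal M)]$ represents the minus
part of the $\ell$-adic Tate class.
\end{theorem}

Our goal is to obtain the whole class, for any $K/k$, without assuming $\mu=0$. If $\psi$ is a
character of $G_k$ and $w$ is a place of a finite extension of $k$, let $\psi_w$ be the
composite of $\psi$ with the local reciprocity map at $w$, normalized by arithmetic Frobenius.
We call $\psi_w(c)$ the {\it symbol} of $c$ at $w$. For $x\in K_{i,T}^\times$ set
\begin{equation}\label{delta}
\delta(x):=\ell^{-i}\sum_{w\in S_f}\chi_w({\rm N}_{K_i/K}\,x)\,w\ \in\ \Zl[S_f].
\end{equation}
This does not depend on $i$. Consider the condition
\begin{equation}\tag{$*$}
\ell\text{ is odd, or no real place of $k$ becomes complex in $K$.}
\end{equation}
It says that $\Zl[S_\infty]$ is projective over $R$. When it holds, we fix a splitting
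$X_S\otimes\Zl=(X_{S_f}\otimes\Zl)\oplus\Zl[S_\infty]$. Here is the main result.

\begin{theorem}\label{main}
Let $K/k$ and $\ell$ satisfy $(*)$, and let $S\supseteq S_\ell$. There are an integer $r\ge0$
and a finitely generated projective $R$-module $M$, with a continuous $R$-linear action of
$\Gamma$, such that the following hold.
\begin{enumerate}
\item There is a Tate sequence
$$0\to U_{S,T}\otimes\Zl\to M\stackrel{1-\gamma}{\longrightarrow}M\to X_S\otimes\Zl\to0.$$
\item For every $N$ there are a set $Q$, consisting of $r$ orbits of split primes, and a
$G\times\Gamma$-embedding
$$M/NM\hookrightarrow\W_{S\cup Q}[N]\subseteq\K_T^\times/\K_T^{\times N}.$$
It extends the natural map on $U_{S,T}$, and it identifies $M\to X_{S_f}\otimes\Zl$ with
$\delta$ modulo $N$.
\item If $\mu=0$, then $r=0$ and $M\subseteq\Tl(\W_S)$. If $K$ is CM, $k$ is totally real and
$\ell$ is odd, then $M^-\supseteq\Tl(\W_S)^-$. In particular $M^-=\Tl(\mathcal M)$ in the
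situation of Theorem \ref{GP}.
\end{enumerate}
If $(*)$ fails, no module satisfies {\rm(1)} and {\rm(2)}.
\end{theorem}

Part (1) alone could be arranged by pure algebra. The arithmetic content lies in (2), and it is
from this description that the class is identified. In the excluded case, Theorem
\ref{integral} gives an explicit Tate sequence whose two middle terms differ; that construction
works over $\Z$ for every $K/k$.

The module $M$ depends on choices. The next theorem shows what happens if none are made.

\begin{theorem}\label{index}
Let $K/k$ and $\ell$ be arbitrary, with $S\supseteq S_\ell$. The sequences
$$0\to U_{S,T}\otimes\QZ\to\W_S\stackrel{1-\gamma}{\longrightarrow}\W_S
\stackrel{\delta}{\longrightarrow}X_{S_f}\otimes\QZ\to0,$$
$$0\to U_{S,T}\otimes\Zl\to\Tl(\W_S)\stackrel{1-\gamma}{\longrightarrow}\Tl(\W_S)
\stackrel{\delta}{\longrightarrow}X_{S_f}\otimes\Zl$$
are exact, and the last map of the second has cokernel of order exactly $\ell^\mu$. In the CM
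case with $\ell$ odd, the minus part of this cokernel has order $\ell^{\mu^-}$.
\end{theorem}

Thus Theorem \ref{GP}, with the same module and with these maps, is equivalent to Iwasawa's
conjecture $\mu^-=0$. We do not prove that conjecture. One can, however, keep the definition
of the module and change the tower. The link with $L$-values is then preserved as well.

\begin{theorem}\label{tame}
Let $K$ be CM, $k$ totally real and $\ell$ odd. The set $S$ need not contain $S_\ell$. There are
an integer $r$, a finitely generated projective $R^-$-module $M$ with a continuous
$\Gamma$-action, and an exact sequence
$$0\to((U_{S,T}\otimes\Zl)\oplus R^r)^-\to M\stackrel{1-\gamma}{\longrightarrow}M
\to((X_S\otimes\Zl)\oplus R^r)^-\to0$$
of class $\tau^-$, such that the following hold.
\begin{enumerate}
\item For every $N$ there are a real, tamely ramified cyclic extension $B/\Q$ and a set $Q$ of
$r$ orbits of split primes such that, with $L:=KB$,
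$$M/NM\cong\bigl(\{x\in L_T^\times:N\mid\dv(x)\text{ away from }S\cup Q\}/L_T^{\times N}\bigr)^-.$$
Here $\gamma$ acts as a generator of $\Gal(L/K)$, and the two outer maps become the inclusion of
$(S\cup Q,T)$-units and the symbol map \eqref{deltan}.
\item If $G$ is abelian, then $\Fit_{R^-[[\Gamma]]}M$ is generated by the limit $\Theta$ of the
Stickelberger elements of these extensions, defined in Section \ref{tametowers}.
\end{enumerate}
\end{theorem}

The closest earlier work is as follows. The proof of Theorem \ref{GP} rests on the \'etale
description of $\tau$ by Burns and Flach \cite{BF}, and the computation of coinvariants in
\cite[\S3]{GP2} is explicit only up to a splitting. We start instead from Tate's definition. Our
treatment of invariants is that of \cite[\S2]{GP2}. Nickel \cite{Ni} and Witte \cite{Wt}
compared $\Tl(\mathcal M)$ with the complexes of non-commutative Iwasawa theory when $\mu=0$.
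For abelian CM extensions and odd $\ell$, Gambheera and Popescu \cite{GaP1,GaP2} removed
$\mu=0$ from the main conjecture of \cite{GP1} by passing to the dual of $\W_S^-$ and to
Ritter--Weiss modules; these are not finitely generated over $R$ if $\mu^->0$. The first
sequence in Theorem \ref{index} is an explicit form of standard Galois descent.

Computing fundamental classes through a cyclic extension is classical; see
\cite[XIII, \S5, Ex.~2]{Se}, and \cite{BFH} for recent algorithms. The use of auxiliary tame
cyclic extensions is an idea of Wiles \cite{Wi}, that of patching by an ultrafilter comes from
\cite{Sch}, and that of lowering a Selmer rank one prime at a time is familiar from \cite{MR}.

\medskip
We end this section with a framework that serves all three theorems.

\begin{definition}\label{tower}
A tower is a sequence $(\chi_n,Q_n)_{n\ge1}$. Here $Q_n$ consists of $r$ orbits of split primes of
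$K$ outside $S\cup T$, with $r$ independent of $n$, and $\chi_n:G_k\to\Z/\ell^n$ is unramified
outside $\Sigma_n:=S\cup Q_n$. We put either $\Sigma_n^0:=S_f$ for all $n$, or
$\Sigma_n^0:=S_f\cup Q_n$ for all $n$. We require the image of $\chi_{n,w}$ to have index bounded
independently of $n$ for $w\in\Sigma_n^0$, and to be zero for $w\in\Sigma_n\setminus\Sigma_n^0$.
\end{definition}

For $S\supseteq S_\ell$, the {\it constant tower} is $(\chi\bmod\ell^n,\emptyset)_n$. In any tower,
$\chi_n\bmod\ell^i$ defines for $i\le n$ a Galois $k$-algebra with group
$\Gamma_i:=\Gamma/\Gamma^{\ell^i}$, where $\gamma$ corresponds to $1$. Its base change $K_{n,i}$
to $K$ is a product of fields on which $G\times\Gamma_i$ acts. Let $\Div_{n,i}$ be its group of
divisors prime to $\Sigma_n\cup T$. From now on $\dv$ denotes the divisor map
$K_{n,i,T}^\times\to\Div_{n,i}$. Let $C_{n,i}$ be the $\ell$-part of its cokernel, and put
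$$W_{n,i}:=\ker\bigl(K_{n,i,T}^\times\otimes\QZ\to\Div_{n,i}\otimes\QZ\bigr).$$
We call the tower {\it divisible} if for each $i$ there is a $j\ge i$ such that
$C_{n,i}\to C_{n,j}/\ell$ is zero for all $n\ge j$.

For each $n$ we fix a decomposition $U_{\Sigma_n,T}=U_{S,T}\oplus\Z[G]^r$ whose second projection
is the divisor at $Q_n$. We also identify $X_{\Sigma_n^0}$ with $X_{S_f}$ or
$X_{S_f}\oplus\Z[G]^r$. Then $U:=U_{\Sigma_n,T}\otimes\Zl$ and $X:=X_{\Sigma_n^0}\otimes\Zl$ do
not depend on $n$. Whenever $n$ is fixed, we drop it from the notation.

\section{Invariants}\label{invariants}

Fix a tower and an index $n$. Shapiro's lemma extends Hilbert's Theorem 90 and the class field
theory of cyclic extensions to the algebras $K_i$. We need their $T$-modified forms.

\begin{lemma}\label{cyclic} Let $L=K_i$.

(i) $L_T^\times$ is torsion-free, and $H^1(\Gamma',L_T^\times)=0$ for every subgroup $\Gamma'$ of
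$\Gamma_i$.

(ii) The symbols modulo $\ell^i$ identify $K_T^\times/{\rm N}_{L/K}L_T^\times$ with the group of
finitely supported families $(c_w)_{w\notin T}$ of sum zero, with $c_w$ in the image of
$\chi_w\bmod\ell^i$.
\end{lemma}

\Proof A root of unity which is $1$ modulo primes of two residue characteristics is trivial. By
weak approximation, $L^\times/L_T^\times$ is an extension of the permutation module $\Z[T(L)]$ by
the product of the multiplicative groups of the residue fields above $T$. That product is c.t.,
since $T$ is unramified. Hence there is an exact sequence
$$0\to\Ht^0(\Gamma',L_T^\times)\to\Ht^0(\Gamma',L^\times)\to\Ht^0(\Gamma',\Z[T(L)])
\to H^1(\Gamma',L_T^\times)\to0.$$
The middle arrow is onto, again because $T$ is unramified. This gives (i). For $\Gamma'=\Gamma_i$
its kernel consists of the classes with zero symbols at $T$. So (ii) follows from the classical
statement without $T$. \QED

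\begin{proposition}\label{inv}
For $i\le j\le n$ we have $W_i=W_j^{\Gamma^{\ell^i}}$. There are compatible exact sequences
\begin{equation}\label{WC}
0\to U_{\Sigma,T}(K_i)\otimes\QZ\to W_i\to C_i\to0.
\end{equation}
In particular $W_j^\Gamma=U\otimes\QZ$.
\end{proposition}

\Proof By Lemma \ref{cyclic}(i), the $\Gamma^{\ell^i}$-invariants of $K_{j,T}^\times/N$ are
$K_{i,T}^\times/N$. The map $\Div_i/N\to\Div_j/N$ is injective, since there is no ramification
outside $\Sigma$. This proves the first assertion. The map $W_i\to C_i$ sends $x\otimes N^{-1}$ to
the class of $N^{-1}\dv(x)$, and \eqref{WC} is then exact by inspection. Finally $C_0=0$, as $S$ is
large. \QED

Since $(\gamma-1)^{\ell^i}$ kills $W_{n,i}[\ell]$, that group has dimension at most
$\ell^i\,{\rm rank}\,U$. So $|W_{n,i}[N]|$ is bounded independently of $n$. Fix a non-principal
ultrafilter $\mathcal U$ on the positive integers and define
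$$\W:=\varinjlim_{i,N}\ \prod\nolimits_{\mathcal U}W_{n,i}[N].$$
Each of these ultraproducts is finite. It is isomorphic to $W_{n,i}[N]$ for $\mathcal U$-almost all
$n$, compatibly with $G\times\Gamma$ and with any finite collection of maps to or from fixed finite
modules. By Proposition \ref{inv} it equals $\W[N]^{\Gamma^{\ell^i}}$, and
$\W^\Gamma=U\otimes\QZ$. For the constant tower, $\W=\W_S$.

\section{Coinvariants}\label{coinvariants}

For fixed $n$, for $i+a\le n$ and for $x\in K_{i,T}^\times$, put
\begin{equation}\label{deltan}
\delta(x\otimes\ell^{-a}):=\sum_{w\in\Sigma^0}\frac{\chi_w({\rm N}_{K_i/K}\,x)}{\ell^{i+a}}\,w
\ \in\ \Z[\Sigma^0]\otimes\QZ.
\end{equation}
The numerators are divisible by $\ell^i$. Hence $\delta$ is well defined and compatible with
increasing $i$ and $a$. It is $G$-linear, and $\delta\circ(1-\gamma)=0$.

Suppose that $x\otimes\ell^{-a}\in W_i$. Then the analogous term vanishes at every
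$w\notin\Sigma^0$. On $\Sigma\setminus\Sigma^0$ this is part of Definition \ref{tower}. Outside
$\Sigma$ it holds because $\chi$ is unramified and the valuations of $x$ are divisible by $\ell^a$.
By reciprocity, $\delta(x\otimes\ell^{-a})$ has degree zero. So we obtain
$\delta:\W\to X\otimes\QZ$.

\begin{theorem}\label{coinv}
If the tower is constant or divisible, then
$$0\to U\otimes\QZ\to\W\stackrel{1-\gamma}{\longrightarrow}\W
\stackrel{\delta}{\longrightarrow}X\otimes\QZ\to0$$
is exact. If the tower is divisible, so is the group $\W$.
\end{theorem}

We deduce this from a lemma whose bounds do not depend on $n$, and prove the lemma afterwards.

\begin{lemma}\label{finite} Let $N=\ell^a$ and $i+a\le n$.

(i) If $\xi\in W_i[N]$ and $\delta(\xi)=0$, then $\xi\in(1-\gamma)W_{i+a}[N]$.

(ii) Suppose that $\ell^i$ lies in the image of $\chi_w$ for all $w\in\Sigma^0$. For every
$\eta\in(X\otimes\QZ)[N]$ there are $x\in K_{i,T}^\times$ and $\mathfrak a\in\Div_{i+a}$ with
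$\delta(x\otimes N^{-1})=\eta$ and $\dv(x)\equiv(1-\gamma)\mathfrak a\bmod N$.
\end{lemma}

\Proofof{Theorem \ref{coinv}} Proposition \ref{inv} and part (i) give exactness except at the last
term. Given $\eta$, take $x$ and $\mathfrak a$ as in (ii), with $i$ independent of $n$.

In a divisible tower there is a $j$, independent of $n$, such that
$\mathfrak a\equiv\dv(z)\bmod N$ for some $z\in K_{j,T}^\times$. Then
$xz^{\gamma-1}\otimes N^{-1}$ lies in $W_j[N]$ and maps to $\eta$. In the constant tower, write
$h\mathfrak a=\dv(z)$ with $h\ge1$ and use
$x\otimes N^{-1}-(1-\gamma)(z\otimes(hN)^{-1})$ instead.

If $C_i\to C_j/\ell$ is zero, then \eqref{WC} gives $W_i[N]\subseteq\ell\,W_j[\ell N]$. This proves
the last assertion. \QED

\Proofof{Lemma \ref{finite}} Put $L'=K_{i+a}$.

(i) Write $\xi=x\otimes N^{-1}$. All symbols of ${\rm N}_{K_i/K}x$ vanish modulo $\ell^{i+a}$, so it
equals ${\rm N}_{L'/K}x'$ for some $x'\in L_T'^\times$. Then $x/x'^N$ has norm $1$ from $L'$ to $K$,
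and so $x=x'^Nz^{1-\gamma}$ with $z\in L_T'^\times$. Modulo $N$ the divisor of $z$ is
$\Gamma$-invariant. It is therefore congruent to a divisor of $K$, which is $\dv(z_0)$ for some
$z_0\in K_T^\times$. The element $(z/z_0)\otimes N^{-1}$ does what is required.

(ii) Write $\eta=\sum\eta_ww$, with $\eta_w=0$ outside $\Sigma^0$. By Lemma \ref{cyclic}(ii) there is
a $c\in K_T^\times$ with $\chi_w(c)/\ell^{i+a}=\eta_w$ for all $w$. Its symbols vanish modulo
$\ell^i$, so $c={\rm N}_{K_i/K}x$ with $x\in K_{i,T}^\times$. Outside $\Sigma$ it is a local norm
from $L'$, so $\dv(c)={\rm N}_{L'/K}\mathfrak b$ with $\mathfrak b\in\Div_{i+a}$. Now
$\dv(x)-N\mathfrak b$ has norm zero in the permutation module $\Div_{i+a}$, and hence is of the form
$(1-\gamma)\mathfrak a$. \QED

\Proofof{Theorem \ref{index}} The first sequence is Theorem \ref{coinv} for the constant tower. Let
$\W'$ be the maximal divisible subgroup of $\W_S$, and put $E:=\W_S/\W'$. By \eqref{WC}, $E$ is the
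quotient of $C_\infty:=\varinjlim C_i$ by its maximal divisible subgroup.

The dual of the direct limit of the $\ell$-class groups is pseudo-isomorphic to the classical Iwasawa
module \cite[Theorem 11]{Iw}. Only finitely many primes of $\K$ lie above $S_f\cup T$, so
$C_\infty^\vee$ is also a finitely generated torsion $\Zl[[\Gamma]]$-module with invariant $\mu$. Its
$\Zl$-torsion submodule is $E^\vee$. By the structure theorem, $|E^\Gamma|/|E_\Gamma|=\ell^\mu$. The
finite group $E_\Gamma$ is a quotient of the divisible group $(\W_S)_\Gamma$, so it is zero. Hence
\begin{equation}\label{Emu}|E^\Gamma|=\ell^\mu.\end{equation}
Since $\W_S^\Gamma$ is divisible, it lies in $\W'$. The snake lemma gives
$$0\to E^\Gamma\to\W'_\Gamma\to X_{S_f}\otimes\QZ\to0.$$
The functor $\Tl$ is exact on divisible groups, and $\Tl(\W_S)=\Tl(\W')$. So $1-\gamma$ on
$\Tl(\W_S)$ has kernel $U$ and cokernel $\Tl(\W'_\Gamma)$, which embeds in $X_{S_f}\otimes\Zl$ with
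quotient $E^\Gamma$. The same argument applies to minus parts. \QED

\section{The link with Tate's canonical class}\label{link}

We first recall the definition from \cite{Ta1}. Let $\Sigma\supseteq S$ be finite and $G$-stable,
and let $\Sigma^0$ be a non-empty $G$-stable subset. Put $Y_0=\Z[\Sigma^0]$ and
$X_0=X_{\Sigma^0}$. Let $E\supseteq K$ be finite Galois over $k$, unramified outside $\Sigma$, with
trivial $\Sigma$-class group. Write $J_\Sigma(E)$ for the id\`eles which are units outside $\Sigma$,
and $C(E)=J_\Sigma(E)/U_\Sigma(E)$ for the id\`ele class group. Put
$$\mathcal H(E):=\{\Phi\in\Hom(Y_0,J_\Sigma(E)):\Phi(X_0)\subseteq U_\Sigma(E)\}.$$
The id\`eles $\Phi(w)$ all have the same class, and we get an exact sequence
$$0\to\mathcal H(E)\to\Hom(Y_0,J_\Sigma(E))\oplus C(E)\to\Hom(Y_0,C(E))\to0.$$
The last term has trivial $H^1$, by Shapiro's lemma and class field theory. Let $Z_w=K^{G_w}$ be the
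decomposition field of $w$. It follows that a class in $H^2(E/k,\mathcal H(E))$ is determined by its
global invariant and by the local invariants of its values in $H^2(E/Z_w,J_\Sigma(E))$, for
$w\in\Sigma^0$.

For $E=K$ there is a class with global invariant $1/|G|$ whose value at $w$ has invariant $1/|G_w|$
at $w$ and $0$ at the other places of $Z_w$. Its image in $H^2(G,\Hom(X_0,U_\Sigma))$ is the
restriction of Tate's class for $\Sigma$ to $X_0$. These invariants are unchanged if we inflate,
shrink $\Sigma^0$ or enlarge $\Sigma$. So the resulting classes are compatible, and we denote them
all by $\tau$. In particular a tower has a class $\tau\in\Ext^2_R(X,U)$ which does not depend on $n$.
Let ${\rm N}_G=\sum_{g\in G}g$.

\begin{proposition}\label{formula}
Let $y,z\in\Hom(X,\W)$ satisfy
$$\delta(y(x))=x\otimes|G|^{-1}\quad(x\in X),\qquad(1-\gamma)z={\rm N}_Gy.$$
Then $g\mapsto gz-z$ is a cocycle with values in $\Hom(X,U\otimes\QZ)$, and the connecting map to
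$H^2(G,\Hom(X,U))$ takes its class to $\tau$.
\end{proposition}

By Theorem \ref{coinv}, such $y$ and $z$ exist in the constant tower whatever the value of $\mu$. The
proof uses two lemmas. For a character $\psi$ with values in $\Q/\Z$, let $\partial\psi$ be the
corresponding class in $H^2(\,\cdot\,,\Z)$.

\begin{lemma}\label{recognition}
Inflation from $H^2(G,\Hom(X_0,U_\Sigma))$ to $H^2(E/k,\Hom(X_0,U_\Sigma(E)))$ is injective. Let
$\psi$ be a character of $\Gal(E/k)$, let $e\in\Z$ and let $\Phi\in\mathcal H(K)^G$. Suppose that
$\psi$ takes the value $e/|G|$ on the class in $C(k)$ defined by $\Phi$. Suppose also that each
$\Phi(w)$, as an id\`ele of $Z_w$, has symbol $e/|G_w|$ at $w$ and $0$ elsewhere. Then $e\tau$
inflates to $\Phi|_{X_0}\cup\partial\psi$.
\end{lemma}

\Proof Away from $\Sigma$, every $\Gal(E/K)$-invariant divisor of $E$ comes from $K$ and is principal
there. Hence $H^1(E/K,U_\Sigma(E))=0$, which gives the injectivity. Locally and globally, the
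invariant of $c\cup\partial\psi$ is the value of $\psi$ on the reciprocity image of $c$
\cite[XI, \S3]{Se}. So $\Phi\cup\partial\psi$ has $e$ times the invariants prescribed above. \QED

\begin{lemma}\label{cocycle}
Let $V$ be a module over $G\times\langle\gamma\rangle$, where $\gamma$ has order $m$, and let
$\psi(g\gamma^j)=j/m$. Let $s\in V$ and $a:G\to V$ satisfy $(1-\gamma)a_g=gs-s$. Then
$\phi:=\sum_{j<m}\gamma^js$ is invariant, and $[da]\in H^2(G,V^\gamma)$ inflates to
$\phi\cup\partial\psi$.
\end{lemma}

\Proof Applying $\sum\gamma^j$ to the hypothesis gives $g\phi=\phi$. For $0\le j<m$ put
$c(g\gamma^j):=a_g-g(1+\gamma+\dots+\gamma^{j-1})s$. Expanding the coboundary gives
$$dc(g\gamma^j,g'\gamma^{j'})=da(g,g')-\Bigl\lfloor\frac{j+j'}m\Bigr\rfloor\phi,$$
and the cocycle $\lfloor(j+j')/m\rfloor$ represents $\partial\psi$. \QED

\Proofof{Proposition \ref{formula}} We may assume $X\ne0$. The maps $y$ and $z$ have finite image, so
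we may transport them to some $W_{n,i}[N]$ with $\ell^iN\le\ell^n$. Fix this $n$ and put $L=K_i$ and
$\psi=\chi_n/(\ell^iN)$. Let $E$ be the compositum of $K$ with the field cut out by $\psi$. We write
all groups additively.

By Chebotarev's theorem we can add split primes to $\Sigma$ to obtain a set $\Sigma'$ which generates
the class group of $E$ and the ray class group of $L$ modulo $T$. This changes the unit group of $K$
by a free summand only. Put $V:=\Hom(X_0,U_{\Sigma',T}(L))$. Then $y=y_0\otimes N^{-1}$ and
$z=z_0\otimes N^{-1}$ with $y_0,z_0\in V$. As $gz-z$ is $\Gamma$-invariant, Proposition \ref{inv}
allows us to write
$${\rm N}_Gy_0=(1-\gamma)z_0+Ns,\qquad gz_0-z_0=u_g-Na_g,$$
with $s,a_g\in V$ and $u_g\in\Hom(X_0,U_{\Sigma,T})$. The class to be computed is that of
$N^{-1}du=da$.

Since $V$ is torsion-free, the two equations give $(1-\gamma)a_g=gs-s$. They also give
$N\cdot{\rm N}_{L/K}s={\rm N}_G\phi_0$, where $\phi_0:={\rm N}_{L/K}y_0$. By Lemma \ref{cocycle},
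$[da]$ inflates to
$${\rm N}_{L/K}s\cup\partial(N\psi)={\rm N}_G\phi_0\cup\partial\psi.$$

Let $e\in\Z$ be $1$ modulo the $\ell$-part of $|G|$ and $0$ modulo its prime-to-$\ell$ part. Then
$\theta:=e/|G|$ is the image of $|G|^{-1}$ in $\QZ\subset\Q/\Z$. By the hypothesis on $y$ and the
discussion after \eqref{deltan}, we have $\psi_w(\phi_0(x))=x_w\theta$ for every
$x=\sum x_ww\in X_0$ and every place $w$ of $K$. Pick $w_0\in\Sigma^0$. Extend $\phi_0$ to
$\Phi_0\in\mathcal H(K)$, formed with $\Sigma'$, by sending $w_0$ to an id\`ele concentrated at $w_0$
with symbol $\theta$. Then each $\Phi_0(w)$ has symbol $\theta$ at $w$ and $0$ elsewhere.

Put $\Phi:={\rm N}_G\Phi_0$. We have
$$\Phi(w)={\rm N}_{K/Z_w}\Bigl(\sum_{g\in G_w\backslash G}g\,\Phi_0(g^{-1}w)\Bigr).$$
Reciprocity maps are compatible with norms, so $\Phi(w)$ has symbol $[G:G_w]\theta=e/|G_w|$ at $w$
and $0$ elsewhere. For the same reason $\psi$ takes the value $\theta$ on the class of $\Phi$ in
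$C(k)$. Lemma \ref{recognition} gives $[da]=e\tau$, which is the $\ell$-primary part of $\tau$. \QED

\begin{theorem}\label{class}
For a divisible tower, the sequence
\begin{equation}\label{big}
0\to U\to\Tl(\W)\stackrel{1-\gamma}{\longrightarrow}\Tl(\W)\stackrel{\delta}{\longrightarrow}X\to0
\end{equation}
is exact and has class $\tau$. If $(*)$ holds, then $\W$ is an injective $\Z[G]$-module.
\end{theorem}

\Proof Exactness follows from Theorem \ref{coinv}, since all groups there are divisible. Moreover
$\W=\Tl(\W)\otimes\QZ$. Let $b$ be a linear section of $\delta$, and let $(1-\gamma)a_g=gb-b$. Then
$y:=b\otimes|G|^{-1}$ and $z:=\sum_ha_h\otimes|G|^{-1}$ satisfy the hypotheses of Proposition
\ref{formula}. The cocycle $gz-z$ lifts to the cochain $|G|^{-1}\sum_hda(g,h)$, whose coboundary is
$da$. So $[da]=\tau$.

Assume $(*)$ and let $H\subseteq G$. Let $I$ be the image of $1-\gamma$ in \eqref{big}. Up to
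projective summands, $X$ and $U$ are $X_S\otimes\Zl$ and $U_{S,T}\otimes\Zl$. By \eqref{tateiso}, the
composite
$$\Ht^{i-1}(H,X)\to\Ht^i(H,I)\to\Ht^{i+1}(H,U)$$
is bijective for all $i$. The long exact sequences then identify $\Ht^i(H,\Tl(\W))$ both with the
kernel of the second arrow and with the cokernel of the first. Hence $1-\gamma$ is bijective on
$\Ht^i(H,\Tl(\W))\cong\Ht^{i-1}(H,\W)$. This is a discrete $\ell$-primary $\Gamma$-module without
invariants, so it vanishes. Thus $\W$ is c.t. A divisible c.t.\ module is injective
\cite[Ch.~IX]{Se}. \QED

\section{Removing the hypothesis on $\mu$}\label{removing}

To prove Theorem \ref{main} we need a divisible tower, and we need to cut \eqref{big} down to finite
rank. The second step also restores the archimedean places.

Let $\mathfrak r$ be the Jacobson radical of $R$ and put $t=\gamma-1$. For a finitely generated
projective $R$-module $P$, let $I(P)$ be the module of locally constant functions
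$\Gamma\to P\otimes\QZ$. It is injective among discrete $\ell$-primary $G\times\Gamma$-modules. Its
$\Gamma$-invariants are $P\otimes\QZ$ and its coinvariants vanish. Call a $G\times\Gamma$-map
$\W\to I(P)$ {\it good} if the induced map $\W[\mathfrak r]\to I(P)[\mathfrak r]$ of socles is onto
with finite kernel.

\begin{lemma}\label{cut} Assume $(*)$ and let the tower be divisible.

(i) There are a $P$ and a good map $\lambda_1:\W\to I(P)$ with the following property. Given any
$G\times\Gamma$-map $\lambda_0:\W\to I(P)$, the map $\lambda_0+f(t)\lambda_1$ is good for every
distinguished polynomial $f$ of large enough degree.

(ii) Let $\lambda:\W\to I(P)$ be good, with kernel $W'$. Then $W'$ is divisible, $\Tl(W')$ is finitely
generated and projective over $R$, and there is an exact sequence
\begin{equation}\label{snake}
0\to W'^{\,\Gamma}\to U\otimes\QZ\stackrel{\lambda}{\to}P\otimes\QZ\to W'_\Gamma
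\stackrel{\delta}{\to}X\otimes\QZ\to0.
\end{equation}
Moreover $U\otimes\Q\cong(X\oplus P)\otimes\Q$.
\end{lemma}

\Proof (i) The group $\W[\mathfrak r]^\Gamma$ is finite. So the dual of $\W[\mathfrak r]$ is finitely
generated over $(R/\mathfrak r)[[t]]$, which is a product of matrix rings over discrete valuation
rings. Hence $\W[\mathfrak r]$ is the direct sum of a finite module and the module $D$ of locally
constant functions from $\Gamma$ to a finite semisimple $R$-module. The injective hull of the latter
has the form $P\otimes\QZ$, and then $D=I(P)[\mathfrak r]$. Extend the projection
$\W[\mathfrak r]\to D$ to a map $\lambda_1:\W\to I(P)$.

On $D$, the map $\lambda_0+f(t)\lambda_1$ is $\lambda_0|_D+t^{\deg f}$. This is onto with finite kernel
unless $-t^{\deg f}$ is an eigenvalue of $\lambda_0|_D$ on the free $\Fl[[t]]$-module $D^\vee$. That
excludes only finitely many degrees.

(ii) In the semisimple $R$-module $\W[\mathfrak r]$ choose a complement to $W'[\mathfrak r]$. By
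Theorem \ref{class} it has an injective hull $W''$ inside $\W$. The map $\lambda$ is injective on
$W''$, because it is so on the socle. Its image is an injective submodule containing the socle of
$I(P)$, hence is all of $I(P)$. So $\lambda$ is onto and $\W=W'\oplus W''$ as $R$-modules.

Thus $W'$ is divisible and c.t.\ with finite socle. So $\Tl(W')$ is a c.t.\ lattice, that is, a
finitely generated projective module. The snake lemma gives \eqref{snake}. As $W'$ has finite corank,
the rational Tate modules of $W'^{\,\Gamma}$ and $W'_\Gamma$ have the same character. This gives the
last assertion. \QED

\Proofof{Theorem \ref{main}} The final sentence of the theorem is Proposition \ref{nogo} below. Assume
$(*)$.

(1) {\it The tower.} We take $\chi_n=\chi\bmod\ell^n$ and $\Sigma_n^0=S_f$. If $\mu=0$, then
\eqref{Emu} gives $E=0$. So $C_\infty$ is divisible, the constant tower is divisible, and we use it.

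In general, consider the $\ell$-parts of the $(S,T)$-class groups of the $K_n$. From some level $j_0$
on, the norm maps between them are onto. Their inverse limit is finitely generated over
$\Zl[[\Gamma]]$. So there is an $r$ such that each of them has $r$ generators as a $\Gamma$-module.
Represent these generators by primes of $K_n$ of degree one over $k$, lying over distinct primes of
$k$ outside $S\cup T$. Let $Q_n$ be the set of primes of $K$ over these $r$ primes of $k$. They split
completely in $K_n$, so we have a tower. Since $C_{n,n}=0$, we have $C_{n,j}=0$ for $j_0\le j\le n$,
and the tower is divisible.

(2) {\it The module.} Take $P$ and $\lambda_1$ from Lemma \ref{cut}. By Dirichlet's unit theorem and
part (ii) of the lemma, $P$ has the character of $R^r\oplus\Zl[S_\infty]$. Projective $R$-modules with
the same character are isomorphic, so we may take $P=R^r\oplus\Zl[S_\infty]$.

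For $i\le n$, the divisors of $K_i$ above $Q_n$ form the module of functions $\Gamma_i\to\Z[G]^r$,
compatibly in $i$. Taking divisors at $Q_n$ therefore defines a map
$\lambda_0:\W\to I(R^r)\subseteq I(P)$ with kernel $\W_S$. Choose a distinguished polynomial $f$,
divisible by $t$, for which $\lambda:=\lambda_0+f(t)\lambda_1$ is good. In the CM case with $\ell$ odd,
$\Tl(\W_S)^-$ has finite rank by \eqref{WC}, and we also take $f$ to be a multiple of the
characteristic polynomial of $t$ on it. Put $W':=\ker\lambda$ and $M:=\Tl(W')$. This module is finitely
generated and projective, and it satisfies part (3) of the theorem by construction.

(3) {\it The sequence.} On $\W^\Gamma$ we have $\lambda=\lambda_0$, which is the projection of
$U\otimes\QZ$ onto $R^r\otimes\QZ$. By \eqref{snake}, $W'^{\,\Gamma}=U_{S,T}\otimes\QZ$ and
$$0\to\Zl[S_\infty]\otimes\QZ\to W'_\Gamma\stackrel{\delta}{\to}X_{S_f}\otimes\QZ\to0$$
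is exact. It splits, because the left term is injective. So $W'_\Gamma\cong X_S\otimes\QZ$, with
$\delta$ as the first projection. Taking Tate modules gives the exact sequence in part (1) of the
theorem.

This sequence maps to \eqref{big}, through the inclusion $U_{S,T}\otimes\Zl\to U$ on the left and the
projection $X_S\otimes\Zl\to X$ on the right. Both are isomorphisms up to projective summands, so its
class is $\tau$. Finally $M/NM=W'[N]$ is a finite submodule of $\W$. It therefore embeds in some
$W_{n,i}[N]\subseteq\W_{S\cup Q_n}[N]$, compatibly with the units and with $\delta$. This is part (2)
of the theorem. \QED

\section{Tame towers}\label{tametowers}

For Theorem \ref{tame} we need a divisible tower with $\Sigma_n^0=S_f\cup Q_n$. Its characters must be
defined over $k$, so that $G$ acts; we construct them over $\Q$.

Let $F$ be the Galois closure of $K(\mu_\ell)$ over $\Q$, and $\Delta=\Gal(F/\Q)$. Let $P_0$ be a
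finite set of rational primes containing $\ell$, the primes ramified in $F$ and those below
$S_f\cup T$. For a finite set $P\supseteq P_0$, let $G_P$ be the Galois group of the maximal extension
of $\Q$ unramified outside $P\cup\{\infty\}$. Let $D_v$ be the absolute Galois group of $\Q_v$, with a
fixed map to $G_\Q$. In this section $\chi$ denotes an even character $G_\Q\to\Z/\ell^n$. Call a pair
$(\chi,P)$ {\it $c$-bounded} if
\begin{itemize}
\item $|P|\le c$ and the primes in $P\setminus P_0$ split completely in $F$;
\item $\chi$ is unramified outside $P\setminus P_0$, and is surjective on the inertia group of one of
these primes;
\item $\chi(D_v)$ has index at most $c$ for all $v\in P$.
\end{itemize}
The layers $K_i$ defined by such a pair are fields.

\begin{proposition}\label{bounded}
There is a constant $c$ such that, for all large $n$, some $c$-bounded pair has the property that the
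ray class groups modulo $T$ of all the $K_i$, $i\le n$, have $\ell$-rank at most $c$.
\end{proposition}

We state two lemmas, derive the proposition and Theorem \ref{tame} from them, and then prove the
lemmas. For $j\le\ell^n$ put $\Omega_j=\Fl[t]/(t^j)$ and $u=1+t$. For a finite $\Fl[\Delta]$-module
$V$, let $V_j=V\otimes\Omega_j$, on which $g\in G_P$ acts as $g\otimes u^{\chi(g)}$. Let $Z_j(V)$ be
the space of cocycles $G_P\to V_j$ vanishing on $D_\ell$, and let $I_j(V)\subseteq Z_1(V)$ be its image
modulo $t$. The spaces $I_j(V)$ decrease with $j$. For $i<j$ the sequence
$$0\to Z_{j-i}(V)\stackrel{t^i}{\longrightarrow}Z_j(V)\to Z_i(V)$$
is exact, so $\dim Z_j(V)=\sum_{i\le j}\dim I_i(V)$. Put
$$d_j(\chi,P):=\sum_{V\ {\rm simple}}\dim I_j(V).$$
Since the pro-$\ell$ inertia at a prime of $P\setminus P_0$ is procyclic, we have
\begin{equation}\label{Z1}
\dim Z^1(G_P,V)\le\dim Z^1(G_{P_0},V)+|P|\dim V.
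\end{equation}

\begin{lemma}\label{start}
There is a $c_0$ such that $c_0$-bounded pairs exist for all large $n$.
\end{lemma}

\begin{lemma}\label{step}
For every $c$ there is a $c'\ge c$ with the following property. If $\ell^n\ge c'$ and $(\chi,P)$ is
$c$-bounded with $d_c(\chi,P)>0$, then there is a $c'$-bounded pair $(\chi',P')$, for the same $n$,
with $d_{c'}(\chi',P')<d_c(\chi,P)$.
\end{lemma}

\Proofof{Proposition \ref{bounded}} By \eqref{Z1}, the value of $d_{c_0}$ on the pairs of Lemma
\ref{start} is bounded independently of $n$. After a bounded number of applications of Lemma
\ref{step} we reach a $c$-bounded pair with $d_c=0$, where $c$ is independent of $n$. Then
$\dim Z_j(V)\le c\dim Z_1(V)$ for all simple $V$ and all $j$.

The functor $Z_j$ is left exact. So $\dim Z_j(A)$ is bounded for the module $A$ induced from the
trivial $G_K$-module $\Fl$. Now $A_{\ell^i}$ is induced from the trivial $G_{K_i}$-module $\Fl$. By
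Shapiro's lemma, every $\Fl$-valued character of the $P$-class group of $K_i$ is represented in
$Z_{\ell^i}(A)$. These class groups therefore have bounded $\ell$-rank. The number of primes of $K_i$
above $P$ is bounded too, so the ray class groups have bounded $\ell$-rank. It remains to enlarge $c$.
\QED

\Proofof{Theorem \ref{tame}} Restrict the characters of Proposition \ref{bounded} to $G_k$, and let
$Q_n$ consist of the primes above $P\setminus P_0$. After passing to a subsequence and reducing the
characters, we may assume that $|Q_n|$ is constant. We obtain a tower with $\Sigma_n^0=S_f\cup Q_n$.

Some prime outside $T$ is totally ramified, so the norm $C_j\to C_i$ is onto for $i\le j$. Its
composite with $C_i\to C_j$ is $(\gamma-1)^{\ell^j-\ell^i}$ modulo $\ell$. This kills $C_j/\ell$ once
$\ell^j-\ell^i\ge c$. Hence the tower is divisible.

The projective module of Lemma \ref{cut} now has the character of $\Zl[S_\infty]$, whose minus part is
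zero. So $M:=\Tl(\W)^-$ is itself finitely generated and projective, and Theorem \ref{class} gives the
sequence and its class. The finite module $M/NM=\W[N]^-$ is fixed by some $\Gamma^{\ell^i}$. It is
therefore isomorphic to $W_{n,i}[N]^-$ for $\mathcal U$-almost all $n$. This proves (1).

Let $G$ be abelian and $L=K_{n,i}$. Let $\Theta_{n,i}\in R^-[\Gamma_i]$ be the value at $s=0$ of the
$\Sigma_n$-truncated, $T$-modified equivariant $L$-function of the CM extension $L/k$. These elements
are compatible in $i$, and we define
$$\Theta:=\varprojlim_i\ \lim\nolimits_{\mathcal U}\Theta_{n,i}\ \in\ R^-[[\Gamma]].$$
Give all duals the covariant action. Gambheera and Popescu \cite[Theorem 1.12(1)]{GaP1}, building on
work of Dasgupta and Kakde, prove that $\Theta_{n,i}$ generates the Fitting ideal of the minus
$\ell$-part of
$${\rm coker}\bigl(\Hom(\Div_{n,i},\Z)\to\Hom(L_T^\times,\Z)\bigr).$$
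Their hypotheses hold because $\ell$ is odd, $\Sigma_n$ contains the archimedean and ramified places,
and $L_T^\times$ is torsion-free. Modulo $N$ this cokernel is dual to $W_{n,i}[N]$. Hence, for
$\mathcal U$-almost all $n$, its minus part modulo $N$ is the base change of $\Hom(M,\Zl)$ to
$(R^-/N)[\Gamma_i]$. So the Fitting ideal of $\Hom(M,\Zl)$ agrees with $(\Theta)$ in all these
quotients, and therefore equals $(\Theta)$. Finally, $M$ and $\Hom(M,\Zl)$ have the same Fitting ideal,
generated by the characteristic polynomial of $\gamma$ over $R^-$. \QED

\Proofof{Lemma \ref{start}} By Kummer theory, each $v\in P_0$ defines a non-zero homomorphism from the
absolute Galois group of $F(\mu_{\ell^\infty})$ to $\Zl(1)$. A free $\Zl$-module is not a finite union
of kernels of non-zero linear forms. So there are an element $\sigma$ of this group and an $e_0$ such
that $\sigma$ moves the $\ell^{e_0}$-th roots of every $v\in P_0$. For $n\ge e_0$, choose a prime
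$q_0\notin P_0$ with Frobenius $\sigma$ in the field generated by these roots over
$F(\mu_{\ell^{n+1}})$. A character of conductor $q_0$ and order $\ell^n$ is even, and no $v\in P_0$ is
an $\ell^{e_0}$-th power modulo $q_0$. Take this character and $P=P_0\cup\{q_0\}$. \QED

\Proofof{Lemma \ref{step}} For simple $V$ put $V'=\Hom(V,\mu_\ell)$. Let $V'_j=V'\otimes\Omega_j$, with
$g$ acting as $g\otimes u^{-\chi(g)}$. There is a perfect $\Omega_j$-bilinear equivariant pairing
$\langle\ ,\ \rangle:V'_j\times V_j\to\mu_\ell\otimes\Omega_j$, and $V'_j$ is the Cartier dual of $V_j$.

Put $e=c|\Delta|$, $e'=2e|\Delta|$ and $\kappa=e+e'+1$. For $v\in P$, some element of $D_v$ is trivial
on $F$ and acts on $V_j$ as $1+t^{e_v}$, with $e_v\le e$ a power of $\ell$. So $H^0(D_v,V_j)$ and
$H^0(D_v,V'_j)$ have dimension at most $e'/2$. By local duality and the local Euler characteristic
formula, $t^{e'}$ kills $H^1(D_v,V'_j)$ for $v\in P\setminus\{\ell\}$.

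Choose powers $m\ge\kappa+4$ and $h\ge2m+c$ of $\ell$. Let $\beta\ge1$ be a bound for all
$\dim Z^1(G_P,V')$, depending only on $c$, as in \eqref{Z1}. Put $c'=(\beta+1)h+ce'$. Fix a simple $V$
with $I_c(V)\ne0$. If $I_{c'}(V)=0$ we keep the pair $(\chi,P)$. So assume that there is a
$b\in Z_{c'}(V)$ which is non-zero modulo $t$. Choose $\tilde\gamma$ with $\chi(\tilde\gamma)=1$ in the
inertia group of the totally ramified prime. It acts trivially on $F(\mu_{\ell^n})$.

\smallskip
(1) {\it A dual cocycle.} Let $Z'_j$ be the space of cocycles $G_P\to V'_j$ which vanish at
$\tilde\gamma$ and are coboundaries on $D_\infty$. Put $A=V_{c'}$ and $A'=V'_{c'}$, and write $h^i$ for
$\dim H^i$. For local conditions $\mathcal L=(\mathcal L_v)$, the Greenberg--Wiles formula
\cite[(8.7.9)]{NSW} reads
$$h^1_{\mathcal L}(A)-h^1_{\mathcal L^\perp}(A')=h^0(\Q,A)-h^0(\Q,A')
+\sum_{v\in P\cup\{\infty\}}\bigl(\dim\mathcal L_v-h^0(D_v,A)\bigr).$$
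Take $\mathcal L_\ell=0$, and $\mathcal L_v=H^1(D_v,A)$ at the other places of $P\cup\{\infty\}$. The
term at $\infty$ is at most $0$, and the term at $v\in P\setminus\{\ell\}$ is $h^0(D_v,A')$. Counting
coboundaries gives
$$\dim Z_{c'}(V)=h^1_{\mathcal L}(A)+h^0(D_\ell,A)-h^0(\Q,A),\qquad
\dim Z'_{c'}\ge h^1_{\mathcal L^\perp}(A')-h^0(\Q,A').$$
Hence $\dim Z'_{c'}\ge\dim Z_{c'}(V)-ce'\ge c'-ce'>\beta h$.

As $\chi$ is even, $V'_j=\bigoplus_it^iV'$ over $D_\infty$. So
$0\to Z'_{j-1}\stackrel{t}{\to}Z'_j\to Z'_1$ is exact. If $Z'_h\to Z'_1$ were zero, we would get
$\dim Z'_{c'}\le\beta(h-1)$. So some $a_0\in Z'_h$ is non-zero modulo $t$. Put $a=t^{e'}a_0$. This
cocycle is a coboundary on $D_v$ for every $v\ne\ell$ in $P\cup\{\infty\}$.

\smallskip
(2) {\it A Galois element.} Let $\mathcal N\subseteq G_P$ be the subgroup of elements of $\ker\chi$
which fix $F(\mu_{\ell^n})$. Elements trivial on $F$ are central in $G_P/\mathcal N$. If a cocycle
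vanishes on $\mathcal N$ and at such a central element $z$, then $z-1$ kills all its values. Apply this
to $a_0\bmod t^2$ with $z=\tilde\gamma$, and to $b\bmod t^{e+1}$ with the element of $D_\ell$ found
above. It shows that neither vanishes on $\mathcal N$. So there are $\sigma,\sigma'\in\mathcal N$ such
that $a(\sigma)$ and $b(\sigma')$ have $t$-adic valuations at most $e'+1$ and $e$, respectively.

On $\mathcal N$ both cocycles are $G_P$-equivariant homomorphisms. Since $V$ is simple, we can
conjugate $\sigma'$ so that $\langle a(\sigma),b(\sigma')\rangle$ has valuation at most $\kappa$. We
claim that
$$\langle a(\rho),b(\rho)\rangle\not\equiv0\bmod t^{\kappa+3}\quad\text{for some }\rho\in\mathcal N.$$
Otherwise polarization gives
$\langle a(\sigma),b(\sigma')\rangle+\langle a(\sigma'),b(\sigma)\rangle\equiv0$. Conjugating $\sigma'$
by $\tilde\gamma$ gives
$u\langle a(\sigma),b(\sigma')\rangle+u^{-1}\langle a(\sigma'),b(\sigma)\rangle\equiv0$ as well. So
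$(u^2-1)\langle a(\sigma),b(\sigma')\rangle\equiv0$. This is impossible, as $u^2-1$ has valuation at
most $2$.

Put $\varphi=\rho\tilde\gamma^m$. We have $a(\tilde\gamma^m)=0$ and
$b(\tilde\gamma^m)=t^{m-1}b(\tilde\gamma)$, so
\begin{equation}\label{nonzero}
\langle a(\varphi),b(\varphi)\rangle\not\equiv0\bmod t^m.
\end{equation}

\smallskip
(3) {\it The new pair.} Choose a finite quotient of $G_P$ through which $a$, $b$ and
$G_P\to G_P/\mathcal N$ factor, and a prime $q\notin P$ with Frobenius $\varphi$ in it. Then $q$ splits
completely in $F(\mu_{\ell^n})$. Let $\psi:G_\Q\twoheadrightarrow\Z/\ell^n$ have conductor $q$, and put
$$\chi':=\chi+h\psi,\qquad P':=P\cup\{q\}.$$
The character $h\psi$ is even. Since $h>c$, the indices at the primes of $P$ do not change. In $D_q$
choose an inertia element $\iota$ with $\psi(\iota)=1$ and a Frobenius lift with $\psi$-value $0$,
again denoted by $\varphi$. Then $\chi'(\iota)=h$ and $\chi'(\varphi)=m$. So $(\chi',P')$ is
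$c'$-bounded. Denote the spaces attached to it by $\tilde Z_j$ and $\tilde I_j$. Modulo $t^h$ the twists
by $\chi$ and $\chi'$ coincide.

Let $b'\in\tilde Z_{c'}(V)$. The image of $D_q$ under $(b',\chi')$ in $V_{c'}\rtimes\Z/\ell^n$ is an
$\ell$-group, in which $\varphi\iota\varphi^{-1}=\iota^q$ and $\iota^{\ell^n}=1$. So the images of
$\varphi$ and $\iota$ commute. This means that $t^mb'(\iota)=t^hb'(\varphi)$. Since $c'\ge h+m$, we get
\begin{equation}\label{local}
b'(\iota)\equiv t^{h-m}b'(\varphi)\bmod t^h.
\end{equation}
In particular $b'\bmod t^{h-m}$ is unramified at $q$ and lies in $Z_{h-m}(V)$. Therefore
$\tilde I_{c'}(V)\subseteq I_{h-m}(V)\subseteq I_c(V)$. This argument applies to every simple module. It
remains to show that the inclusion is strict for our $V$.

\smallskip
(4) {\it Reciprocity.} Suppose that $\tilde I_{c'}(V)=I_c(V)$. We show by induction on $j\le m$ that
$b\equiv b'\bmod t^j$ for some $b'\in\tilde Z_{c'}(V)$. If this holds for some $j<m$, then modulo
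$t^{h-m}$ we have $b-b'=t^jb''$ with $b''\in Z_{h-m-j}(V)$. Since $h-m-j\ge c$, the reduction of $b''$
modulo $t$ lifts to $\tilde Z_{c'}(V)$. Adding $t^j$ times a lift to $b'$ completes the induction.

So take $b'\equiv b\bmod t^m$. The class $a\cup b'\in H^2(\Q,\mu_\ell)\otimes\Omega_h$ is locally trivial
away from $q$. Indeed $b'$ is trivial at $\ell$, $a$ is trivial at the other places of
$P\cup\{\infty\}$, and both are unramified elsewhere. Hence the invariant at $q$ vanishes too. As $a$ is
unramified at $q$, that invariant is a unit multiple of $\langle a(\varphi),b'(\iota)\rangle$. By
\eqref{local} we get $\langle a(\varphi),b'(\varphi)\rangle\equiv0\bmod t^m$, contradicting
\eqref{nonzero}. \QED

\section{Real places and integral Tate sequences}\label{real}

We first show that $(*)$ cannot be dropped from Theorem \ref{main}.

\begin{proposition}\label{nogo}
Suppose that a real place of $k$ becomes complex in $K$, that $\ell=2$ and that $N\ge2$. Then the map
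$U_{S,T}\to\K_T^\times/\K_T^{\times N}$ does not factor through any c.t.\ $G$-module.
\end{proposition}

\Proof Let $w$ be a complex place with $G_w=\{1,j\}$. Since $\Ht^0(G_w,U_{S,T})=\Ht^0(G_w,U_S)$, some
$u\in U_{S,T}$ has the form $-v^{1+j}$ with $v\in U_S$. It is negative at $w$. A factorization would give
$u=x^{1+j}y^N$ with $x,y\in\K_T^\times$. Then $y^j=y$, because $\K_T^\times$ is torsion-free. Real places
split in $k_\infty$, so $w$ extends to a homomorphism $\K\to\mathbb C$ under which $j$ becomes complex
conjugation. Thus $u$ is positive at $w$, a contradiction. \QED

The obstruction disappears if we use an odd character and allow the two middle terms to differ. Let $K/k$
be arbitrary, and fix a prime $\mathfrak q$ of $k$, not below $S$, which splits completely in $K$. Choose
a character $\psi:G_k\to\frac1m\Z/\Z$ such that
\begin{itemize}
\item it is non-trivial at every real place, and its finite ramified primes are split;
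\item its local order is divisible by $|G|$ at $\mathfrak q$ and at the primes below $S_f$.
\end{itemize}
For instance, take an odd Dirichlet character whose conductor is a prime splitting completely in $K$. For
each prime $\ell$ dividing $|G|$, add to it a character from Lemma \ref{start}, with $n$ large and with
$\mathfrak q$ above $P_0$. Let $L$ be the Galois $K$-algebra of degree $m$ defined by $\psi$, and now let
$\gamma$ be the generator of its group with $\psi(\gamma)=1/m$.

For $w\in S$, class field theory provides an $f_w\in Z_w^\times$ with symbol $1/|G_w|$ at $w$, symbol
$-1/|G|$ at each of the $[G:G_w]$ primes above $\mathfrak q$, and symbol $0$ elsewhere. The part of its
divisor at non-split primes outside $S$ is the norm of a divisor of $L^{G_w}$. That divisor is linearly
equivalent to one supported at split primes. So, after multiplying $f_w$ by a norm, we may assume that it
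is a unit at all non-split primes outside $S$.

Make these choices with $f_{gw}=gf_w$, and let $f:X_S\to K^\times$ be induced by $w\mapsto f_w$. Enlarge $S$
by split primes to a finite $G$-stable set $\Sigma$ which contains the primes above $\mathfrak q$, the
ramified primes of $\psi$ and the supports of the $f_w$, and which generates the class group of $L$. Put
$$B:=\{(b,x)\in U_\Sigma(L)\times X_S\ :\ {\rm N}_{L/K}\,b=f(x)\}.$$

\begin{theorem}\label{integral}
The sequence of finitely generated $\Z[G]$-modules
$$0\to U_\Sigma\to U_\Sigma(L)\xrightarrow{(1-\gamma,\,0)}B\to X_S\to0$$
is exact and has class $\tau$. Let $P\to B$ be a map from a finitely generated free $\Z[G]$-module such that
$P\to X_S$ is onto. Let $A$ be the quotient of $U_\Sigma(L)\times_BP$ by a free complement of $U_S$ in
$U_\Sigma$. Then $0\to U_S\to A\to P\to X_S\to0$ is a Tate sequence.
\end{theorem}

\Proof The quotient $L^\times/U_\Sigma(L)$ is a permutation module, and $K^\times$ maps onto its
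$\gamma$-invariants. Hence $H^1(\langle\gamma\rangle,U_\Sigma(L))=0$, and a $\Sigma$-unit which is a norm from
$L$ is the norm of a $\Sigma$-unit. Over $K$ the symbols of $f_w$ vanish, except at the primes above
$\mathfrak q$, where they equal $-1/|G|$. So all symbols of $f(x)$ vanish for $x\in X_S$, and $f(x)$ is a
norm. This proves exactness.

Apply Lemma \ref{cocycle} to a linear section $x\mapsto(s(x),x)$ of $B\to X_S$. It shows that the class of the
sequence inflates to $f\cup\partial\psi$. Let $c$ be an id\`ele of $k$ concentrated at $\mathfrak q$ with symbol
$1/|G|$. Then $\Phi(w):=cf_w$ satisfies the hypotheses of Lemma \ref{recognition} with $e=1$. So the class is
$\tau$.

The second sequence has the same class. As $P$ is free, \eqref{tateiso} forces $A$ to be c.t. \QED

\section{An example}

Let $k=\Q$, $K=\Q(i)$, $G=\{1,j\}$ and $S=\{\infty,\mathfrak p\}$, where $\mathfrak p=(1+i)$. Then $X_S\cong\Z$
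and
$$\Ext^2_{\Z[G]}(X_S,U_S)=\Ht^0(G,U_S)=\langle-1,2\rangle/\langle2\rangle.$$
So $\tau$ must be the class of $-1$, the element responsible for Proposition \ref{nogo}.

We recover this from Theorem \ref{integral}. Take $\mathfrak q=5$ and $L=K(\zeta_5)$, with
$\gamma(\zeta_5)=\zeta_5^2$. We can choose $f_\infty=-1$ and $f_{\mathfrak p}=4$. Then
$$f(\mathfrak p-\infty)=-4={\rm N}_{L/K}(1+i).$$
With $s=1+i$ we have to solve $a^{1-\gamma}=s^{j-1}=-i$. A solution is the Gauss sum
$a=\sum_x\omega(x)\zeta_5^x$, where $\omega$ is the quartic character modulo $5$ with $\omega(2)=-i$. Since $j$
fixes $\zeta_5$, the class of the sequence is that of $a^{1+j}=\omega(-1)\cdot5=-5$. As $5$ is the norm of the
$\Sigma$-unit $2+i$, this is indeed the class of $-1$.

\end{document}
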